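\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Gfd}{\operatorname{Gfd}}
\newcommand{\D}{D_k}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}

\begin{document}

\begin{center}
{\large\bfseries Direct powers of Gorenstein flat modules and Nakayama's lemma}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bfseries Abstract}
\begin{quote}
We give a short proof of the theorem of Dai and Hu that, over a certain commutative coherent local ring of Krull dimension zero, the countable power of a countably generated projectively coresolved Gorenstein flat module can have infinite Gorenstein flat dimension. The required periodic complex comes from a free resolution of a nonzero module whose Tor groups with injective modules vanish in all degrees, including degree zero. The nonvanishing of Tor for the countable power then follows from Nakayama's lemma for nilpotent ideals.
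\end{quote}

\section{Introduction}\label{sec:introduction}

In this paper $k$ is an arbitrary field, all rings are commutative $k$-algebras, and $\otimes$ means $\otimes_k$. We put $\N=\{0,1,2,\dots\}$ and $\D(-)=\Hom_k(-,k)$.

Over a coherent ring, a direct product of flat modules is flat, by a theorem of Chase \cite[Theorem 2.1]{Chase}. \v{S}aroch and \v{S}\v{t}ov\'i\v{c}ek \cite[Section 4]{SS} asked whether the same holds for the Gorenstein flat modules of Enochs, Jenda and Torrecillas \cite{EJT}. Dai and Hu showed that it does not, even when the factors are copies of one projectively coresolved Gorenstein flat (PGF) module. Their ring is
\begin{equation}\label{eq:ring}
 R=k[x_j,y_j\mid j\ge0]/(x_j^2,x_jy_j,y_j^2\mid j\ge0).
\end{equation}
Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{DH}}]\label{thm:main}
Let $R$ be the commutative ring \eqref{eq:ring}, and let $I$ be the injective $R$-module $\D(R)$. Then $R$ is a coherent local ring of Krull dimension zero that is not noetherian. Moreover, some countably generated free $R$-module $Q$ has a square-zero endomorphism $\delta$ with the following properties.
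\begin{enumerate}
\item The complex $\cdots\xrightarrow{\delta}Q\xrightarrow{\delta}Q\xrightarrow{\delta}\cdots$ is exact, and so is its tensor product with any injective $R$-module. In particular, $B=\ker\delta=\im\delta$ is a countably generated PGF module.
\item For all $n\ge1$, the module $\Tor_n^R(I,B^\N)$ is nonzero. In particular, $\Gfd_RB^\N=\infty$.
\end{enumerate}
\end{theorem}

Put $A_j=k[x_j,y_j]/(x_j,y_j)^2$, so that $R=\bigotimes_{j\ge0}A_j$. Dai and Hu construct a complex over each $A_0\otimes A_j$ from two differentials and a block matrix, following Kimura, Mifune, Otake and Takahashi \cite[Proposition 5.6 and Theorem 5.7]{KMOT}. From the product of these complexes they obtain a cycle. They show that it is not a boundary over any finite stage $A_0\otimes\dots\otimes A_N$ by means of coefficient functionals and a family of restriction maps. They then pass from the finite stages to $R$, and split the product off a countable power.

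We replace the family of complexes and the finite-stage argument by two observations. Let $S=\bigotimes_{j\ge1}A_j$, and let $\m$ be the maximal ideal of $R$. First, $x_j$ and $y_j$ have the same image on $\D(A_j)$, although $x_j\notin y_jA_j$. Hence, by successively factoring out $y_j$ and multiplying by $x_j$, we obtain a nonzero $S$-module $M$ all of whose Tor groups with injective $S$-modules vanish. Any resolution of $M$ by countably generated free modules then yields a complex as in~(1). Second, $\m$ is the union of a sequence of nilpotent ideals, so Nakayama's lemma gives $M^\N\ne\m M^\N$ simply because $M\ne0$. This reduces~(2) to the fact that the tensor product of two nonzero vectors over a field is nonzero.

Several ingredients come from earlier work. From \cite[Section 3.1]{DH} we keep the periodic complex $(F,d)$ over $A_0$ and the use of a cycle $i\otimes q$ with $x_0i=0$ and $\delta q=x_0q$. The routine arguments for the ring properties, for injective modules, and for the flat resolution are also essentially theirs. The complex $(F,d)$, and the idea of combining differentials defined over two tensor factors, go back to \cite{KMOT}. The module $M$ is a variant of the direct limits used by Bass \cite{Bass}. It can be identified with the graded dual of $k[x_j\mid j\ge1]/(x_j^2\mid j\ge1)$, for which Dwyer and Palmieri \cite[Section 3]{DP} proved related vanishing results over that ring. We use none of these results without proof. Beyond standard homological algebra, we quote only Chase's theorem.

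Section~\ref{sec:preliminaries} collects definitions and standard facts. Section~\ref{sec:construction} contains the construction and the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

In this section $C$ is any commutative $k$-algebra.

\subsection{Gorenstein flat modules}\label{sec:gorenstein}

Consider the exact complexes $X$ of flat $C$-modules such that $J\otimes_CX$ is exact for all injective $C$-modules $J$. Their modules of cycles are the \emph{Gorenstein flat} modules. Those arising from complexes of projective modules are the \emph{PGF} modules (see \cite{EJT,SS}). We write $\Gfd_CN$ for the least length of a resolution of $N$ by Gorenstein flat modules. If $J$ is injective, then $\Tor_n^C(J,-)$ vanishes on Gorenstein flat modules for $n\ge1$. By dimension shifting,
\begin{equation}\label{eq:dimension}
 \Tor_n^C(J,N)=0\qquad\text{for } n>\Gfd_CN.
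\end{equation}

\subsection{Injective modules and tensor products}\label{sec:tensor}

For a vector space $U$, the $C$-module $\Hom_k(C,U)$, with action $(cf)(c')=f(cc')$, is injective by adjunction. Each $C$-module $J$ embeds in $\Hom_k(C,J)$ by $a\mapsto(c\mapsto ca)$. Thus every injective $C$-module is a direct summand of some $\Hom_k(C,U)$.

Tensor products of complexes are formed with direct sums. An exact complex of vector spaces, bounded or not, is contractible. Hence $X\otimes Y$ is exact as soon as one of the complexes $X$ and $Y$ is exact.

If $A$ is a finite-dimensional $k$-algebra, then $\Hom_k(C\otimes A,U)\cong\Hom_k(C,U)\otimes\D(A)$. For complexes $X$ over $C$ and $Y$ over $A$, we therefore have an isomorphism of complexes of $C\otimes A$-modules
\begin{multline}\label{eq:factor}
 \Hom_k(C\otimes A,U)\otimes_{C\otimes A}(X\otimes Y)\\
 \cong\bigl(\Hom_k(C,U)\otimes_CX\bigr)\otimes\bigl(\D(A)\otimes_AY\bigr).
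\end{multline}

\section{The counterexample and its countable power}\label{sec:construction}

We begin with the ring $R=S\otimes A_0$, the module $M$, and the periodic complex, and then turn to the countable power.

\subsection{The ring and the periodic complex}

The monomials that contain at most one variable of each index, to the first power, form a countable $k$-basis of $R$. Let $\m_n$ be the ideal $(x_j,y_j\mid 0\le j\le n)$ of $R$, and put $\m=\bigcup_n\m_n$. Each $\m_n$ is nilpotent and is annihilated by the basis monomial
$$
 u_n=y_0y_1\cdots y_n.
$$

\begin{lemma}\label{lem:ring}
The ring $R$ is coherent and not noetherian, and $\m$ is its only prime ideal.
\end{lemma}

\begin{proof}
A finitely generated ideal of $R$ is extended from an ideal $\mathfrak a$ of some artinian subring $R_n=A_0\otimes\dots\otimes A_n$. As $R$ is free over $R_n$, the extended ideal is isomorphic to $R\otimes_{R_n}\mathfrak a$, and so it is finitely presented. The chain $(\m_n)$ is strictly increasing, because $u_n\m_n=0\ne u_n\m_{n+1}$. Finally, $\m$ is a nil ideal with $R/\m=k$.
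\end{proof}

For $n\ge0$, put $M_n=S/(y_1,\dots,y_n)$, so that $M_0=S$. For $n\ge1$, let $p_n:M_{n-1}\to M_n$ be the projection. Define the $S$-module
$$
 M=\varinjlim\bigl(M_0\xrightarrow{x_1p_1}M_1\xrightarrow{x_2p_2}M_2\xrightarrow{x_3p_3}\cdots\bigr).
$$

\begin{lemma}\label{lem:module}
The module $M$ is nonzero, and $\Tor_t^S(\Hom_k(S,U),M)=0$ for every vector space $U$ and every $t\ge0$.
\end{lemma}

\begin{proof}
The image of $1\in M_0$ in $M_n$ is $x_1\cdots x_n\ne0$ for all $n$, so $M\ne0$.

The functor $T=\Tor_t^S(\Hom_k(S,U),-)$ is $S$-linear and commutes with direct limits. It suffices to show that $T(x_np_n)=0$ for each $n\ge1$. Write $S=C\otimes A_n$, where $C$ is the tensor product of the other factors. Then $M_{n-1}=N\otimes A_n$ with $N=C/(y_1,\dots,y_{n-1})$. In \eqref{eq:factor}, take $X$ to be a free resolution of $N$ over $C$ and $Y=A=A_n$. This gives an $S$-linear isomorphism
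$$
 T(M_{n-1})\cong\Tor_t^C(\Hom_k(C,U),N)\otimes\D(A_n).
$$
Both $x_n\D(A_n)$ and $y_n\D(A_n)$ equal the line spanned by the augmentation $A_n\to k$. Hence $x_nT(M_{n-1})=y_nT(M_{n-1})$. Applying $T(p_n)$, we see that $T(x_np_n)$ and $T(y_np_n)$ have the same image. This image is zero, since $y_np_n=0$.
\end{proof}

Since $S$ and $M$ have countable dimension over $k$, we may choose a resolution
$$
 P=(\cdots\xrightarrow{\partial}P_1\xrightarrow{\partial}P_0\to0),
 \qquad \pi:P_0\twoheadrightarrow M,
$$
of $M$ by countably generated free $S$-modules.

As in \cite{DH}, let $F$ be the free $A_0$-module with basis $e_0,e_1,\dots$, and let $d$ be its endomorphism with $d(e_{2n})=x_0e_n$ and $d(e_{2n+1})=y_0e_n$. The map $d$ kills $(x_0,y_0)F$ and sends the $e_n$ bijectively onto a $k$-basis of $(x_0,y_0)F$. Thus
$$
 \ker d=\im d=(x_0,y_0)F,\qquad d(e_0)=x_0e_0.
$$
Let $(F,d)$ denote the exact complex with $F$ in each degree in $\mathbb Z$ and differential $d$. The complex $P\otimes(F,d)$ has the same term and the same differential in all degrees, namely
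$$
 Q=\bigoplus_{n\ge0}P_n\otimes F,\qquad
 \delta(v\otimes f)=\partial v\otimes f+(-1)^nv\otimes df\quad(v\in P_n).
$$
We denote it by $(Q,\delta)$. The module $Q$ is countably generated and free over $R=S\otimes A_0$.

\begin{lemma}\label{lem:complex}
The complex $(Q,\delta)$ is exact, and so is $J\otimes_R(Q,\delta)$ for each injective $R$-module $J$.
\end{lemma}

\begin{proof}
The first assertion holds because the factor $(F,d)$ is exact. For the second, Subsection~\ref{sec:tensor} allows us to assume that $J=\Hom_k(R,U)$. By \eqref{eq:factor},
$$
 J\otimes_R(Q,\delta)\cong
 \bigl(\Hom_k(S,U)\otimes_SP\bigr)\otimes\bigl(\D(A_0)\otimes_{A_0}(F,d)\bigr),
$$
and the first factor is exact by Lemma~\ref{lem:module}.
\end{proof}

\subsection{Nakayama's lemma and the countable power}

Regard $M$ as an $R$-module on which $x_0$ and $y_0$ act as zero.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
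Lemmas~\ref{lem:ring} and~\ref{lem:complex} give the ring properties and assertion~(1). Let $\delta$ act coordinatewise on $Q^\N$. Since $R$ is coherent, Chase's theorem shows that
$$
 \cdots\xrightarrow{\delta}Q^\N\xrightarrow{\delta}Q^\N\xrightarrow{\delta}B^\N\to0
$$
is a flat resolution. So, for each $n\ge1$, the module $\Tor_n^R(I,B^\N)$ is the homology of $1\otimes\delta$ on $I\otimes_RQ^\N$. In view of \eqref{eq:dimension}, it remains to show that this homology is nonzero.

Let $i\in I$ take the value $1$ on $u_0,u_1,\dots$ and the value $0$ on all other basis monomials. No $u_n$ involves $x_0$, so $x_0i=0$. For each $n$, the element $u_n$ annihilates $\m_nI$ but not $i$. Hence
$$
 i\notin\bigcup_n\m_nI=\m I.
$$
Since $M\ne0$ and $\m_n$ is nilpotent, Nakayama's lemma gives $\m_nM\ne M$. Choose $v_n\in P_0$ with $\pi(v_n)\notin\m_nM$, and put $w=(\pi(v_n))_n\in M^\N$. The $n$th coordinate shows that $w\notin\m_nM^\N$. Hence
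$$
 w\notin\bigcup_n\m_nM^\N=\m M^\N.
$$
It follows that $i\otimes w\ne0$ in $I\otimes_RM^\N$, because its image in $(I/\m I)\otimes_k(M^\N/\m M^\N)$ is the tensor product of two nonzero vectors.

Now put $q=(v_n\otimes e_0)_n\in Q^\N$. Then $\delta q=x_0q$, so $i\otimes q$ is a cycle. Let $\varepsilon:F\to k$ be the $A_0$-linear map that extracts the constant coefficient of $e_0$. Let $\varphi:Q\to M$ be the $R$-linear map equal to $\pi\otimes\varepsilon$ on $P_0\otimes F$ and to zero on the other summands. Since $\pi\partial=0$ and $\varepsilon d=0$, we have $\varphi\delta=0$. Therefore
$$
 1\otimes\varphi^\N:I\otimes_RQ^\N\longrightarrow I\otimes_RM^\N
$$
vanishes on boundaries. It sends $i\otimes q$ to $i\otimes w\ne0$, so $i\otimes q$ is not a boundary.
\end{proof}

\begin{remark}
The generator of $M_{n-1}$ maps to $x_n$ times the generator of $M_n$, so $M=\m M$. The counterexample thus reflects the fact that the conclusion of Nakayama's lemma for $\m$ fails for $M$ and holds for $M^\N$. The choice of $i$ also matters. The functional used in \cite{DH} extracts the coefficient of $y_0$ and lies in $x_1I$, so the cycle constructed there cannot be detected modulo $\m$.
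\end{remark}

\end{document}
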